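\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lbd}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\aF}{\acute{F}}
\newcommand{\aK}{\acute{K}}
\newcommand{\tensor}{\otimes}
\newcommand{\orb}{\SL_I\backslash\SL_n}
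\newcommand{\flag}{\SU(I)\backslash\SU(n)}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\pintO}[1]{\cl{O}_{q,#1}^{\frp_I,\mathrm{int}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\ch}{ch}

\title[Module categories of the flag manifold type]
{Semisimple module categories of the flag manifold type via the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B37, Secondary~17B10, 20C08, 46L67}
\keywords{quantum group, module category, Hecke algebra, seminormal form}

\begin{document}

\begin{abstract}
We give a short proof of Hoshino's classification of the semisimple module
categories over quantum $\SL_n$ having the fusion rules of a Levi subgroup,
in both the algebraic and the C*-algebraic setting.
The braid relation forces the Hecke generator to act in Young's seminormal
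form, and one induction shows that its diagonal entries determine the module
category. The realization by a parabolic category $\cl{O}$ follows from $n-1$
central elements and a rank one computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of a theorem of M.~Hoshino
\cite{H2}, which classifies quantizations of type A flag manifolds at the level
of module categories.

Let $k$ be a field of characteristic $0$, let $q\in k^\times$ not be a root of
unity, and let $\SL_I\subset\SL_n$ be the Levi subgroup attached to a set $I$
of simple roots. A \emph{semisimple action of $\orb$-type} is a semisimple
module category over $\rep_q^{\mathrm f}\SL_n$ whose fusion rules are
identified with those of $\rep^{\mathrm f}\SL_I$
(Definition~\ref{defn:action}). The C*-algebraic counterpart is called an
\emph{action of $\flag$-type}. Write $R_I\subset R$ for the root systems of
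$\SL_I\subset\SL_n$. The parameters are the families
$\phi\in k^{R\setminus R_I}$ satisfying
\[
 \phi_{-\alpha}=-\phi_\alpha,\qquad
 \phi_{\alpha+\gamma}=\phi_\alpha\ \ (\gamma\in R_I),\qquad
 \phi_\alpha\phi_\beta+1=\phi_{\alpha+\beta}(\phi_\alpha+\phi_\beta)
\]
whenever all subscripts of $\phi$ lie in $R\setminus R_I$. They describe
equivariant Poisson structures on $\orb$, see \cite[Section 3]{H2}.
Let $X^\circ(k)$ be the set of those with
$\phi_\alpha+1\notin(\phi_\alpha-1)q^{2\Z}$ for all $\alpha$. For $k=\C$ and
$0<q<1$, let $X^{\quot}\subset X^\circ(\C)$ be the set of those with values in
$[-1,1]$. Each $\phi$ has an associated module category $\pintO{\phi}$, the
integral parabolic category $\cl{O}$ of a deformed quantum enveloping algebra
\cite{H1,H2}. We prove the following.

\vspace{3mm}
\noindent\textbf{Theorem \ref{thrm:main}.}
For $\phi\in X^\circ(k)$, the category $\pintO{\phi}$ is a semisimple action of
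$\orb$-type. Every semisimple action of $\orb$-type is equivalent to
$\pintO{\phi}$ for exactly one $\phi\in X^\circ(k)$.

\vspace{3mm}
\noindent\textbf{Corollary \ref{coro:main}.}
Every action of $\flag$-type is equivalent to $\pintO{\phi}$ for exactly one
$\phi\in X^{\quot}$. Conversely, for $\phi\in X^{\quot}$ the category
$\pintO{\phi}$ has a unitarization, unique up to unitary equivalence.
\vspace{3mm}

The proof in \cite{H2} is the only earlier one known to us. It treats
$\pintO{\phi}$ by developing the Harish-Chandra theorem, Verma's theorem, the
Shapovalov determinant, the Jantzen filtration and Arkhipov's twisting functors
for the deformed algebras. It then encodes a general action, through the webs
of \cite{CKM}, in scalars indexed by pairs of subsets of $\{1,\dots,n\}$ and
subject to six families of relations. We use none of these tools, and no result
of \cite{H2}.

Instead we follow one morphism, the Hecke generator $T\in\End(V\tensor V)$ of
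the vector representation $V$. In any action it is given by matrices of size at
most two. Their off-diagonal entries are non-zero because the braiding is
invertible, and the rest is read off from three matrix entries of the braid
relation. Two of them show that the diagonal entries of $T$ are given by a
point of $X^\circ(k)$. The third shows that the off-diagonal entries can be
normalized one simple object at a time, and the scalar left free at each step
normalizes the quantum determinant. As for $\pintO{\phi}$, it is semisimple
because $n-1$ central elements separate the parabolic Verma modules. Its
parameter is computed in rank one for non-degenerate $\phi$, and by
specialization in general.

Several of these ideas have a history. Presenting the tensor category by $T$
and the determinant goes back to Kazhdan and Wenzl \cite{KW}. Copeland and
Edie-Michell \cite{CE} use this presentation to describe module categories at
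roots of unity by cell systems on graphs, and the unitary rank one case of the
classification is due to De Commer and Yamashita \cite{DY}. The closest
precedent for Sections \ref{ssec:coeff} and \ref{ssec:classification} is the
classification of meromorphic dynamical R-matrices of Hecke type by Etingof and
Varchenko \cite[Section 1]{EV}; see \cite{HIOPT} for the determinant in that
setting. Our equations \eqref{eq:br1}, \eqref{eq:br2} and \eqref{eq:br3} are
versions of theirs. Here they have to be solved pointwise, on a cone with walls
and compatibly with the determinant. The solutions are seminormal forms as in
\cite{We}, and the off-diagonal entries form a seminormal coefficient system in
the sense of \cite{HM}. From Hoshino's work we take the construction of
$\pintO{\phi}$, including the argument of Lemma~\ref{lemm:PBW} that compares
root vectors and coproducts. The transport of central elements by the braid
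group and the use of diagonal matrix entries as invariants also appear in
\cite{H2}. The results of \cite{H2} on other Lie types and on $q=1$ are not
considered here.

\subsection*{Outline of the paper}
Section~\ref{sect:prelim} lists the standard facts on quantum groups that we
use. In Section~\ref{sect:catO} we define $\pintO{\phi}$ and prove its
semisimplicity. In Section~\ref{sect:actions} we attach a parameter to every
action and compute it for $\pintO{\phi}$. In Section~\ref{sect:classification}
we show that the parameter is a complete invariant.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notations and conventions}
As in \cite{H2}, the field $k$ need not be algebraically closed, and in a
semisimple category every object is a finite direct sum of simple objects with
endomorphism ring $k$. We suppress associativity constraints.

Let $n\ge2$, let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put
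$e_S=\sum_{i\in S}e_i$ and $\omega=e_1+\dots+e_n$. The weight lattice is
$P=\Z^n/\Z\omega$, with $(e_i,e_j)=\delta_{ij}-1/n$. We write $Q$ for the root
lattice, $R^+$ for the positive roots, $\alpha_i=e_i-e_{i+1}$ for the simple
roots, $\rho$ for the half sum of $R^+$, and $w_0$ for the longest element of
$\mathfrak S_n$. We regard $I$ as a subset of $\{1,\dots,n-1\}$ and write
$i\sim j$ if $i=j$ or $e_i-e_j\in R_I$. The classes of $\sim$ are called
\emph{blocks}. Put
\[
 D=\{\lbd\in\Z^n\mid \lbd_i\ge\lbd_{i+1}\text{ for all }i\in I\},\qquad
 P^{+_I}=D/\Z\omega .
\]
The set $D$ is closed under coordinatewise maxima and minima. If
$\lbd,\mu\in D$ and $\lbd_i\le\mu_i$ for all $i$, one can go from $\lbd$ to
$\mu$ inside $D$ by unit steps, raising the first coordinate, then the second,
and so on. We call this the \emph{sorted path}.

\subsection{The Drinfeld-Jimbo deformation}
Fix an injective homomorphism $\frac1{2n}\Z\to k^\times$, $r\mapsto q^r$, and
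put $h=q-q^{-1}$. Let $U=U_q(\mathfrak{sl}_n)$, with generators $E_i$, $F_i$,
$K_\mu$ $(\mu\in P)$ and the conventions of \cite{Ja}. Thus $K_i=K_{\alpha_i}$
and
\[
 \Delta(E_i)=E_i\tensor1+K_i\tensor E_i,\qquad
 \Delta(F_iK_i)=F_iK_i\tensor1+K_i\tensor F_iK_i .
\]
Let $U^+$, $U^-$, $\acute U^-$ be the subalgebras generated by the $E_i$, the
$F_i$ and the $F_iK_i$ respectively. Let $\cl C=\rep_q^{\mathrm f}\SL_n$ be the
category of finite dimensional $U$-modules with weights in $P$. It is
semisimple, rigid and braided, and its objects separate the elements of $U$.
The simple finite dimensional module of highest weight $\lbd\in P^{+_I}$ over
the Levi subalgebra $U_q(\frl_I)$ is denoted by $L^I(\lbd)$. We use the
following standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=4pt]
\item\label{F:pieri}
Let $V$ be the vector representation, with basis $v_i$ of weight $e_i$ such
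that $E_iv_{i+1}=v_i$ and $F_iv_i=v_{i+1}$. Let $\Lambda^r$ be its $r$-th
quantum exterior power. Then $\Lambda^r\tensor L^I(\lbd)$ is the direct sum of
the $L^I(\lbd+e_S)$ with $|S|=r$ and $\lbd+e_S\in D$.

\item\label{F:hecke}
Define $T\in\End_{\cl C}(V\tensor V)$ by $T(v_i\tensor v_i)=q\,v_i\tensor v_i$
and
\[
 T(v_j\tensor v_i)=v_i\tensor v_j,\quad
 T(v_i\tensor v_j)=v_j\tensor v_i+h\,v_i\tensor v_j\qquad(i<j).
\]
It is a multiple of $c_{V,V}$ for a braiding $c$ on $\cl C$, and it acts by
$-q^{-1}$ on $\Lambda^2$ and by $q$ on the other summand. Let $T_r$ be $T$
acting on the $r$-th and $(r+1)$-th tensor factors counted from the right.
These operators satisfy the braid relations and generate
$\End_{\cl C}(V^{\tensor m})$ \cite{Ji,DPS}. The unit object occurs once in
$V^{\tensor n}$. We fix $\eps\colon\mathbf 1\to V^{\tensor n}$ and
$\eps^*\colon V^{\tensor n}\to\mathbf 1$ with $\eps^*\eps=1$. Every simple
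object of $\cl C$ is a summand of some $V^{\tensor m}$.

\item\label{F:braid}
Lusztig's automorphisms $\cl T_w$ of $U$ \cite[Chapter 8]{Ja} are implemented
by conjugation on each object of $\cl C$, so they fix the center of $U$.
Moreover
\[
 \Delta(\cl T_w^{-1}u)
 =\Theta_w\,(\cl T_w^{-1}\tensor\cl T_w^{-1})(\Delta u)\,\Theta_w^{-1},
\]
where $\Theta_w^{\pm1}$ are series in $U^-\tensor U^+$ which become finite sums
when the first leg acts on an object of $\cl C$ \cite[Section 37.3]{L}.

\item\label{F:DK}
A reduced word for $w_0$ gives root vectors $E_\gamma,F_\gamma$
$(\gamma\in R^+)$, whose ordered monomials form a basis of $U$ over
$k[K_\mu\mid\mu\in P]$. There is a well-ordering of the exponents such that
permuting the factors of a monomial multiplies it by a power of $q$, modulo
monomials with smaller exponents \cite[Proposition 1.7]{DK}.

\item\label{F:center}
For $0\le r\le n$ there is a central element
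$C_r\in\sum_{|S|=r}\acute U^-K_{2e_S}U^+$ whose Cartan component is
$\sum_{|S|=r}q^{(2\rho,e_S)}K_{2e_S}$.
\end{enumerate}

The elements in \ref{F:center} are those of Drinfeld \cite{Dr} and Reshetikhin.
Let us recall why they have this form. Let $\Theta$ be the quasi-R-matrix of
\cite[Chapter 7]{Ja} and let $\kappa$ act by $q^{(\mu,\nu)}$ on a tensor
product of vectors of weights $\mu,\nu$. The inverse double braiding on
$\Lambda^r\tensor-$ is $\kappa\,\Theta_{21}^{-1}\kappa\,\Theta^{-1}$, and $C_r$
is its partial trace over $\Lambda^r$ against $K_{2\rho}$. Each term of this
trace lies in
\[
 K_\nu U^-_{-\beta}K_{\nu-\beta}U^+_\beta\subset
 \acute U^-K_{2(\nu-\beta)}U^+
\]
for some weights $\nu$ and $\nu-\beta$ of $\Lambda^r$. The terms with $\beta=0$
give the Cartan component.

\subsection{The parameter space}
As in \cite{H2}, we use the coordinates
$\chi_{ij}=[\phi_{e_i-e_j}+1:\phi_{e_i-e_j}-1]\in\PP^1(k)$ for $i\not\sim j$,
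and $\chi_{ij}=1$ for $i\sim j$. They identify $X^\circ(k)$ with the set of
families $\chi=(\chi_{ij})$ in $\PP^1(k)=k\cup\{\infty\}$ such that
\begin{equation}\label{eq:param}
\begin{gathered}
 \chi_{ji}=\chi_{ij}^{-1},\qquad
 \chi_{ij}\chi_{jl}=\chi_{il}\ \text{ unless }
 \{\chi_{ij},\chi_{jl}\}=\{0,\infty\},\\
 \chi_{ij}=1\ \text{ if } i\sim j,\qquad
 \chi_{ij}\notin q^{2\Z}\ \text{ if } i\not\sim j .
\end{gathered}
\end{equation}
The subset $X^{\quot}$ is given by $\chi_{ij}\in\R_{\le0}\cup\{\infty\}$ for
$i\not\sim j$. From now on we write $\chi$ in place of $\phi$.

\section{The parabolic category $\cl O$ for deformed QEA}\label{sect:catO}

\subsection{Deformed quantum enveloping algebras}
Fix $\chi\in X^\circ(k)$. By \eqref{eq:param} the relation
$\chi_{ji}\neq\infty$ is a total preorder on $\{1,\dots,n\}$. Its equivalence
classes, given by $\chi_{ij}\in k^\times$, are called \emph{clusters}. Choose
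any total order $\prec$ refining this preorder such that the positive system
$R_0^+=\{e_j-e_i\mid i\prec j\}$ contains $R_I^+$. Let $w\in\mathfrak S_n$
satisfy $wR_0^+=R^+$.

Write $x^\mu$ for the basis of the group algebra $k[P]$ (this is $e_{2\mu}$ in
\cite{H2}). In $k[P]\tensor U$ put $\aK_{2\mu}=x^{-\mu}K_{2\mu}$, so that
\begin{equation}\label{eq:comm}
 E_i\,F_jK_j-q^{-(\alpha_i,\alpha_j)}F_jK_j\,E_i
 =\delta_{ij}\,h^{-1}(x^{\alpha_i}\aK_{2\alpha_i}-1).
\end{equation}
Let $\bU_+$ be the subalgebra generated by all $x^{\alpha_i}$, $E_i$, $F_iK_i$
and $\aK_{2\mu}$. Define
\[
 t_w(x^\mu\tensor u)=x^{w\mu}\tensor\cl T_w(u),\qquad
 \bU=t_w^{-1}(\bU_+),\qquad B=k[x^\gamma\mid\gamma\in R_0^+].
\]
Then $\bU$ is a $B$-algebra containing $\bU^0=B[\aK_{2\mu}\mid\mu\in P]$. The
family $\chi$ defines a homomorphism $\chi\colon B\to k$ by
$x^{e_i-e_j}\mapsto\chi_{ij}$. The \emph{deformed quantum enveloping algebra}
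is $U_\chi=k\tensor_B\bU$.

Choose a reduced word $\mathbf i$ for $w_0$ whose sequence of roots lists first
$R_I^+$ and then the rest of $R^+\cap R_0^+$. This is possible because these
two sets are nested inversion sets. With the root vectors of $\mathbf i$, put
$\aF_\gamma=F_\gamma K_\gamma$ for $\gamma\in R^+\cap R_0^+$ and
$\aF_\gamma=x^{-\gamma}F_\gamma K_\gamma$ for $\gamma\in R^+\setminus R_0^+$.

The next lemma belongs to the construction
(cf.\ \cite[Propositions 3.9 and 3.13]{H1}). We include a proof because the
conventions of \cite{H1} are different.

\begin{lemm}\label{lemm:PBW}
For any ordering of the elements $E_\gamma,\aF_\gamma$, the ordered monomials
form a $\bU^0$-basis of $\bU$. Moreover $\Delta(\bU)\subset U\tensor\bU$.
\end{lemm}
\begin{proof}
By \eqref{eq:comm}, the algebra $\bU_+$ is the product of $\acute U^-$,
$t_w(\bU^0)$ and $U^+$. So it has a PBW basis over $t_w(\bU^0)$ in the elements
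$F_{\mathbf j,\beta}K_\beta$ and $E_{\mathbf j,\beta}$, for any reduced word
$\mathbf j$ for $w_0$. Write $\mathbf i=\mathbf i'\mathbf i''$ with
$\mathbf i'$ a word for $w^{-1}w_0$, and take
$\mathbf j=(\mathbf i'')^*\mathbf i'$, where $i^*=n-i$. We have
$\cl T_{w_0}\cl T_i=\cl T_{i^*}\cl T_{w_0}$,
$\cl T_{w_0}E_i=-F_{i^*}K_{i^*}$ and $\cl T_{w_0}F_i=-K_{i^*}^{-1}E_{i^*}$.
Hence, up to non-zero scalars, $t_w$ sends $(E_\gamma,\aF_\gamma)$ to
\[
 (E_{\mathbf j,\beta},\,F_{\mathbf j,\beta}K_\beta)
 \ \text{ if }\beta=w\gamma\in R^+,\qquad
 (F_{\mathbf j,\beta}K_\beta,\,\aK_{-2\beta}E_{\mathbf j,\beta})
 \ \text{ if }\beta=-w\gamma\in R^+ .
\]
This proves the first claim for one ordering. Monomials for another ordering
lie in $\bU$, so their coordinates in this basis lie in $\bU^0$. By \ref{F:DK}
the transition matrix is triangular with invertible diagonal, so they form a
basis too.

The second claim holds for $\bU_+$ by inspection of the generators. It passes
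to $\bU$ by \ref{F:braid}, since $U^+\subset\bU$.
\end{proof}

\subsection{The parabolic category $\pintO{\chi}$}
Let $U_\chi(\frp_I)\subset U_\chi$ be generated by all $\aK_{2\mu}$, all $E_i$,
and the $F_iK_i$ with $i\in I$. Since $\chi(x^{\alpha_i})=1$ for $i\in I$, the
rule $\aK_{2\mu}\mapsto K_{2\mu}$ identifies it with a subalgebra of
$U_q(\frp_I)$. In particular it acts on $L^I(\lbd)$, the $E_i$ with $i\notin I$
acting by zero. A vector has \emph{weight} $\lbd\in P$ if each $\aK_{2\mu}$
acts on it by $q^{(\lbd,2\mu)}$. It is \emph{singular} if it is a non-zero
weight vector killed by all $E_i$.

\begin{defn}
The category $\pintO{\chi}$ consists of the finitely generated $U_\chi$-modules
which are sums of weight spaces with weights in $P$ and on which
$U_\chi(\frp_I)$ acts locally finitely.
\end{defn}

By complete reducibility for $U_q(\frl_I)$ this agrees with the definition in
\cite{H2}. The coproduct makes $\pintO{\chi}$ a left $\cl C$-module category.
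For $\lbd\in P^{+_I}$ put
\[
 M(\lbd)=U_\chi\tensor_{U_\chi(\frp_I)}L^I(\lbd).
\]
Lemma~\ref{lemm:PBW} gives
\begin{equation}\label{eq:char}
 \ch M(\lbd)=\ch L^I(\lbd)\prod_{\gamma\in R^+\setminus R_I}(1-e^{-\gamma})^{-1}.
\end{equation}
So the weight spaces of $M(\lbd)$ in each coset of $\Z R_I$ have finite total
dimension, and $M(\lbd)\in\pintO{\chi}$. A singular vector of weight $\lbd$ in
an object of $\pintO{\chi}$ generates a copy of $L^I(\lbd)$ under
$U_\chi(\frp_I)$. Thus $\lbd\in P^{+_I}$, and the vector generates a quotient
of $M(\lbd)$ under $U_\chi$.

Let $S_r$ be the set of the first $r$ indices for $\prec$, and put
$Z_r=x^{-e_{S_r}}C_r$. Since $we_{S_r}$ is the lowest weight of $\Lambda^r$,
\ref{F:braid} and \ref{F:center} give
$t_w(Z_r)=x^{-we_{S_r}}C_r\in\bU_+$. Hence $Z_r$ is a central element of $\bU$.
It acts on a singular vector of weight $\lbd$ by
\[
 \zeta_r(\lbd)=\sum_{|S|=r}\chi(x^{e_S-e_{S_r}})\prod_{i\in S}y_i(\lbd),
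 \qquad y_i(\lbd)=q^{2(\lbd+\rho,e_i)} .
\]

\begin{lemm}\label{lemm:separate}
Let $\lbd,\mu\in P^{+_I}$ with $\lbd-\mu\in Q$. If
$\zeta_r(\lbd)=\zeta_r(\mu)$ for all $r$, then $\lbd=\mu$.
\end{lemm}
\begin{proof}
Let $J$ be a cluster, and choose $c_i\in k^\times$ with $\chi_{ij}=c_i/c_j$ on
$J$. Let $S_m$ be the union of the clusters preceding $J$, and let $r=m+s$ with
$0\le s\le|J|$. The coefficient $\chi(x^{e_S-e_{S_r}})$ is the product of the
$\chi_{ji}$ over any matching of the $j\in S\setminus S_r$ with the
$i\in S_r\setminus S$. It vanishes unless $S_m\subset S\subset S_m\cup J$.
Therefore $\zeta_m(\lbd)=\prod_{i\in S_m}y_i(\lbd)\neq0$, and
$\zeta_{m+s}(\lbd)/\zeta_m(\lbd)$ is a non-zero constant times the $s$-th
elementary symmetric function of $(c_iy_i(\lbd))_{i\in J}$.

Hence there is a permutation $\pi$ of $J$ with
$c_iy_i(\lbd)=c_{\pi i}\,y_{\pi i}(\mu)$. As $\lbd-\mu\in Q$, this gives
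$\chi_{i,\pi i}\in q^{2\Z}$. So $\pi i\sim i$ and
$(\lbd+\rho,e_i)=(\mu+\rho,e_{\pi i})$. Both $(\lbd+\rho,e_i)$ and
$(\mu+\rho,e_i)$ decrease strictly along each block, so $\pi=\id$. Since $J$
was arbitrary, $\lbd=\mu$.
\end{proof}

\begin{prop}\label{prop:semisimple}
The category $\pintO{\chi}$ is semisimple, and the $M(\lbd)$ with
$\lbd\in P^{+_I}$ are its simple objects. For $W\in\cl C$, the multiplicity of
$M(\mu)$ in $W\tensor M(\lbd)$ equals that of $L^I(\mu)$ in
$W\tensor L^I(\lbd)$.
\end{prop}
\begin{proof}
A non-zero proper submodule of $M(\lbd)$ would contain a singular vector of
weight $\mu\in(\lbd+Q)\setminus\{\lbd\}$, contrary to
Lemma~\ref{lemm:separate}. So $M(\lbd)$ is simple, with endomorphism ring $k$.

Any object is generated by a finite dimensional $U_\chi(\frp_I)$-submodule, in
which a vector of maximal weight is singular. By induction on the dimension of
this submodule, the object has a finite filtration with subquotients $M(\lbd)$.
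Consider an extension $0\to M(\mu)\to N\to M(\lbd)\to0$. If
$\mu-\lbd\in Q\setminus\{0\}$, some $Z_r$ splits it. Otherwise no
$\lbd+\alpha_i$ is a weight of $N$, so a lift of weight $\lbd$ of the highest
weight vector is singular and splits it. The multiplicities follow from
\eqref{eq:char}.
\end{proof}

\section{Actions of $\orb$-type}\label{sect:actions}

\subsection{Definition and path bases}

\begin{defn}\label{defn:action}
A \emph{semisimple action of $\orb$-type} is a semisimple left $\cl C$-module
category $\cl M$ with a labelling $(X_\lbd)_{\lbd\in P^{+_I}}$ of its simple
objects, such that the multiplicity of $X_\mu$ in $W\tensor X_\lbd$ equals that
of $L^I(\mu)$ in $W\tensor L^I(\lbd)$ for all $W\in\cl C$. An equivalence of
actions is an equivalence of module categories preserving the labels.
\end{defn}

By Proposition~\ref{prop:semisimple}, $\pintO{\chi}$ is such an action, with
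$X_\lbd=M(\lbd)$.

Let $\cl M$ be any action. We index its simple objects by $\lbd\in D$, so that
$X_{\lbd+\omega}=X_\lbd$. An \emph{edge} is a pair $(\lbd,i)$ with
$\lbd,\lbd+e_i\in D$. A sequence $p=(i_1,\dots,i_m)$ is a \emph{path from
$\lbd$} if all the points $\lbd^s=\lbd+e_{i_1}+\dots+e_{i_s}$, $0\le s\le m$,
lie in $D$. A \emph{frame} is a family of non-zero morphisms
\[
 u_{\lbd,i}\colon X_{\lbd+e_i}\longrightarrow V\tensor X_\lbd,
 \qquad u_{\lbd+\omega,i}=u_{\lbd,i},
\]
indexed by the edges. By \ref{F:pieri} each $u_{\lbd,i}$ is unique up to a
scalar, and the morphisms
\[
 u_p=(\id_V^{\tensor m-1}\tensor u_{\lbd^0,i_1})\circ\dots\circ
 u_{\lbd^{m-1},i_m}\colon X_{\lbd^m}\longrightarrow V^{\tensor m}\tensor X_\lbd
\]
decompose $V^{\tensor m}\tensor X_\lbd$ into simple objects. So each
$f\colon V^{\tensor m}\to V^{\tensor m'}$ has a matrix $[f]$, defined by
$(f\tensor\id)u_p=\sum_{p'}[f]_{p'p}\,u_{p'}$. For a path $(i,j)$ from $\lbd$
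we write
\[
 (T\tensor\id)u_{(i,j)}=a_{ij}(\lbd)\,u_{(i,j)}+b_{ij}(\lbd)\,u_{(j,i)} .
\]
The last term is present only if $i\neq j$ and $(j,i)$ is also a path from
$\lbd$, in which case we call $(\lbd;i,j)$ a \emph{square}. By naturality,
$T_r$ acts on the steps $r$ and $r+1$ of a longer path by the same formula. The
scalars $a_{ij}(\lbd)$ do not depend on the frame, so they are invariants of
the action.

\subsection{Invariant coefficients}\label{ssec:coeff}

\begin{lemm}\label{lemm:local}
We have $a_{ii}(\lbd)=q$. If $i\in I$, $\lbd_i=\lbd_{i+1}$ and $(i,i+1)$ is a
path from $\lbd$, then $a_{i,i+1}(\lbd)=-q^{-1}$. On every square,
\[
 a_{ij}+a_{ji}=h,\qquad b_{ij}b_{ji}=1+a_{ij}a_{ji},\qquad b_{ij}\neq0 .
\]
\end{lemm}
\begin{proof}
By \ref{F:pieri} for $\Lambda^2$, the eigenvalue $-q^{-1}$ of $T$ on
$\cl M(X_{\lbd+e_i+e_j},V\tensor V\tensor X_\lbd)$ has multiplicity $0$ if
$i=j$ and $1$ if $i\neq j$. This gives the first two claims. On a square it
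gives trace $h$ and determinant $-1$.

To see $b_{ij}(\lbd)\ne0$, let $g\colon V\tensor X_\lbd\to X_{\lbd+e_j}$ be the
left inverse of $u_{\lbd,j}$, and consider
\[
 \psi=(\id_V\tensor g)(T\tensor\id)(\id_V\tensor u_{\lbd,i})\colon
 V\tensor X_{\lbd+e_i}\longrightarrow V\tensor X_{\lbd+e_j}.
\]
The source and target have only the summand $X_{\lbd+e_i+e_j}$ in common, and
$\psi$ acts on it by $b_{ij}(\lbd)$. Let $f\mapsto f^\vee$ be the adjunction
$\cl M(V\tensor X,Y)\cong\cl M(X,V^\vee\tensor Y)$, where $V^\vee$ is the dual
of $V$. By naturality of the braiding, $\psi^\vee$ is a non-zero multiple of
\[
 (c_{V^\vee,V}^{-1}\tensor\id)(\id_V\tensor g^\vee)\,u_{\lbd,i}.
\]
Here $g^\vee$ is a non-zero morphism out of the simple object $X_\lbd$, so all
three factors are split monomorphisms. Hence $\psi\neq0$.
\end{proof}

\begin{prop}\label{prop:parameter}
There is a unique $\chi\in X^\circ(k)$ such that
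\begin{equation}\label{eq:seminormal}
 a_{ij}(\lbd)=\frac{h}{1-\chi_{ij}\,q^{2(\lbd+\rho,\,e_i-e_j)}}
\end{equation}
for every path $(i,j)$ from $\lbd$ with $i\neq j$. We call $\chi$ the
\emph{parameter} of $\cl M$.
\end{prop}
\begin{proof}
Apply $T_1T_2T_1=T_2T_1T_2$ to a path $(i,j,l)$ from $\lbd$, where $i\neq j$.

Suppose that $i,j,l$ are distinct and $(j,l,i)$ is a path. Then so is
$(j,i,l)$. Comparing the coefficients of $(j,l,i)$ and cancelling
$b_{ij}(\lbd)\,b_{il}(\lbd+e_j)$, we get
\begin{equation}\label{eq:br1}
 a_{jl}(\lbd)=a_{jl}(\lbd+e_i).
\end{equation}
Suppose instead that $l\neq i$ and $(j,i,l)$ is a path; here $l=j$ is allowed.
Comparing the coefficients of $(j,i,l)$ and cancelling $b_{ij}(\lbd)$, we get
\begin{equation}\label{eq:br2}
 a_{ij}(\lbd)\,a_{jl}(\lbd+e_i)+a_{ji}(\lbd)\,a_{il}(\lbd+e_j)
 =a_{jl}(\lbd+e_i)\,a_{il}(\lbd+e_j).
\end{equation}
Define $z_{ij}(\lbd)\in\PP^1(k)\setminus\{1\}$ by $a_{ij}=h/(1-z_{ij})$. By
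Lemma~\ref{lemm:local}, $z_{jj}=q^{-2}$, and $z_{ji}=z_{ij}^{-1}$ on squares.
Substituting $a_{ji}=h-a_{ij}$ turns \eqref{eq:br2} into
\begin{equation}\label{eq:cocycle}
 z_{il}(\lbd+e_j)=z_{ij}(\lbd)\,z_{jl}(\lbd+e_i)
 \quad\text{unless the two factors are $0$ and $\infty$.}
\end{equation}
For $l=j$ this says $z_{ij}(\lbd+e_j)=q^{-2}z_{ij}(\lbd)$.

Fix $i\neq j$, and let $D_{ij}$ be the set of $\lbd$ from which $(i,j)$ is a
path. It is defined by lower bounds on $\lbd_m-\lbd_{m+1}$ for $m\in I$, so it
is a translate of $D$. If $\lbd$ and $\lbd+e_l$ lie in $D_{ij}$, then $(l,i,j)$
and $(i,j,l)$ are paths from $\lbd$. Hence \eqref{eq:br1} and
\eqref{eq:cocycle} show that the function
\[
 \lbd\longmapsto z_{ij}(\lbd)\,q^{-2(\lbd+\rho,\,e_i-e_j)}
\]
on $D_{ij}$ is invariant under the steps $e_l$ with $l\neq i$. It is also
invariant under $\omega$. Given $\lbd,\mu\in D_{ij}$, translate $\mu$ by a
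multiple of $\omega$ so that $\lbd_i=\mu_i$. The sorted paths from $\lbd$ and
$\mu$ to their maximum stay in $D_{ij}$ and have no step $e_i$. So the function
is a constant $\chi_{ij}$, which proves \eqref{eq:seminormal}.

It remains to check \eqref{eq:param}. Far from the walls of $D$, every sequence
of length at most three is a path. There $z_{ji}=z_{ij}^{-1}$ and
\eqref{eq:cocycle} give the first line of \eqref{eq:param}. For $i\in I$ the
value $a_{i,i+1}=-q^{-1}$ on the wall gives $\chi_{i,i+1}=1$, so $\chi_{ij}=1$
for $i\sim j$. If $i\not\sim j$, then $(\lbd+\rho,e_i-e_j)$ takes every integer
value on squares $(\lbd;i,j)$. Since $z_{ij}\neq1$, we get
$\chi_{ij}\notin q^{2\Z}$.
\end{proof}

\subsection{The parameter of $\pintO{\chi}$}

\begin{prop}\label{prop:realization}
For every $\chi\in X^\circ(k)$, the parameter of $\pintO{\chi}$ is $\chi$.
\end{prop}
\begin{proof}
First assume that all $\chi_{ij}$ lie in $k^\times$. By \eqref{eq:param} it
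suffices to verify \eqref{eq:seminormal} for $j=i+1$, $i\notin I$ and one
$\lbd$ far from the walls. The element $\aF=F_iK_i$ lies in $U_\chi$, because
$\chi_{i,i+1}$ is invertible.

Let $m_\mu$ be the highest weight vector of $M(\mu)$. For
$\xi\in W\tensor M(\mu)$, let $\langle\xi\rangle\in W$ be the coefficient of
$m_\mu$. If $\xi$ is singular, then $\langle\xi\rangle\neq0$. Indeed, in a term
of $\xi$ whose $W$-weight is minimal the second factor is singular, and
$M(\mu)$ is simple. So we can choose the frame with
$\langle u_{\mu,j}(m_{\mu+e_j})\rangle=v_j$. For weight reasons, modulo
$\sum_{l<i}v_l\tensor M(\mu)$,
\[
 u_{\mu,i}(m_{\mu+e_i})\equiv v_i\tensor m_\mu,\qquad
 u_{\mu,i+1}(m_{\mu+e_{i+1}})\equiv
 v_{i+1}\tensor m_\mu+s_\mu\,v_i\tensor\aF m_\mu
\]
for some scalar $s_\mu$. Applying $E_i$ and using \eqref{eq:comm}, we find
$qs_\mu=h/(1-\chi_{i,i+1}q^{2(\mu,\alpha_i)})$. Let $\xi$ and $\xi'$ be the
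images of $m_{\lbd+e_i+e_{i+1}}$ under $u_{(i,i+1)}$ and $u_{(i+1,i)}$. Since
$\aF v_i=qv_{i+1}$,
\[
 \langle\xi\rangle=v_{i+1}\tensor v_i+qs_{\lbd+e_i}\,v_i\tensor v_{i+1},\qquad
 \langle\xi'\rangle=v_i\tensor v_{i+1}.
\]
By \ref{F:hecke}, the coefficient of $v_{i+1}\tensor v_i$ in
$T\langle\xi\rangle$ is $qs_{\lbd+e_i}$. Hence
$a_{i,i+1}(\lbd)=qs_{\lbd+e_i}$. This is \eqref{eq:seminormal}, because
$(e_i,\alpha_i)=(\rho,\alpha_i)$.

For general $\chi$, let $A=k[t]_{(t)}$. The ring $B$ is a polynomial ring in
the $x^\beta$, with $\beta$ simple in $R_0^+$. Define
$\tilde\chi\colon B\to A$ by sending $x^\beta$ to $\chi(x^\beta)$ if this is
non-zero, and to $t$ otherwise. Then $\tilde\chi$ is a point of
$X^\circ(k(t))$ which reduces to $\chi$, and the first case applies to it. By
Lemma~\ref{lemm:PBW}, induction over $A\tensor_B\bU$ gives a free $A$-module
$M_A(\lbd)$ whose generic and special fibers are the modules $M(\lbd)$ for
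$\tilde\chi$ and for $\chi$. Write $\tilde\zeta_r$ and $\tilde a_{ij}$ for the
scalars attached to $\tilde\chi$.

By Lemma~\ref{lemm:separate}, for distinct $\mu,\mu'\in P^{+_I}$ in one coset
of $Q$, some $\tilde\zeta_r(\mu)-\tilde\zeta_r(\mu')$ is a unit of $A$. By
Lagrange interpolation, the isotypic projections of $V\tensor M(\lbd)$ and of
$V\tensor V\tensor M(\lbd)$ over $k(t)$ are therefore polynomials in the $Z_r$
with coefficients in $A$, and they reduce to the isotypic projections over $k$.
The projection $\Pi$ onto the summand of a path $(i,j)$ is a product of two of
these. So $\Pi$ preserves $V\tensor V\tensor M_A(\lbd)$ and reduces to the
corresponding non-zero projection over $k$. Now
$\Pi(T\tensor\id)\Pi=\tilde a_{ij}(\lbd)\Pi$ shows that $\tilde a_{ij}(\lbd)$
lies in $A$ and reduces to $a_{ij}(\lbd)$. Thus \eqref{eq:seminormal} for
$\tilde\chi$ implies \eqref{eq:seminormal} for $\chi$.
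\end{proof}

\section{Classification theorems for $\orb$ and $\flag$}
\label{sect:classification}

\subsection{Generating morphisms}

\begin{lemm}\label{lemm:generate}
Let $u$ and $u'$ be frames of actions $\cl M$ and $\cl M'$ which give the same
matrices $[T]$ and $[\eps]$. Then they give the same matrix $[f]$ for every
$f\colon V^{\tensor m}\to V^{\tensor m'}$, and $\cl M\cong\cl M'$.
\end{lemm}
\begin{proof}
Let $\Phi\colon\cl M\to\cl M'$ be a linear equivalence with
$\Phi X_\lbd=X'_\lbd$. Define natural isomorphisms
$\theta_m\colon\Phi(V^{\tensor m}\tensor-)\to V^{\tensor m}\tensor\Phi(-)$ by
$\theta_m\Phi(u_p)=u'_p$. They satisfy
$\theta_{m+m'}=(\id\tensor\theta_{m'})\theta_m$ by the definition of $u_p$. A
morphism $f$ has the same matrix in both frames exactly when $\theta$ is
natural with respect to $f$. Such morphisms are closed under linear
combinations, composition and tensor products, so by \ref{F:hecke} they include
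all of $\End(V^{\tensor m})$.

If $f\neq0$, then $m'-m=rn$ for some $r\in\Z$. Put
$\iota=\eps^{\tensor|r|}\tensor\id$, a split monomorphism for which $\theta$ is
natural. If $r\ge0$, then $f$ is $\iota$ followed by an endomorphism. If $r<0$,
then $\iota f$ is an endomorphism, and we cancel $\iota$. So $\theta$ is
natural for all $f$. It therefore extends to direct sums and summands, that is,
to all of $\cl C$, and makes $\Phi$ a module functor.
\end{proof}

\subsection{The algebraic classification}\label{ssec:classification}

\begin{prop}\label{prop:rigidity}
Let $\cl M$ and $\cl M'$ be actions with the same parameter, and let $u$ be a
frame of $\cl M$. Then $\cl M'$ has a frame $u'$ which gives the same matrices
$[T]$ and $[\eps]$.
\end{prop}
\begin{proof}
The diagonal entries of $[T]$ agree by Lemma~\ref{lemm:local} and
\eqref{eq:seminormal}. Put $D_+=D\cap\Z_{\ge0}^n$ and
$\eps_\lbd=\eps\tensor\id\colon X_{\lbd+\omega}\to V^{\tensor n}\tensor X_\lbd$.
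We first choose $u'$ on the edges of $D_+$, without requiring
$\omega$-periodicity. By induction on $\sum_i\mu_i$, we choose it on the edges
ending at $\mu\in D_+\setminus\{0\}$ so that
\begin{enumerate}[label=(\alph*)]
\item $b'=b$ on all squares of $D_+$ with top vertex $\mu$;
\item if $\mu-\omega\in D_+$, then $\eps_{\mu-\omega}$ has the same coordinates
in $\cl M$ and $\cl M'$.
\end{enumerate}

Let $\Sigma=\{i\mid\mu-e_i\in D_+\}$, and start with any non-zero
$u'_{\mu-e_i,i}$ for $i\in\Sigma$. Since $D_+$ is closed under minima, any two
elements of $\Sigma$ span a square with top vertex $\mu$, and any three span a
cube. Let $g_{ij}=b'_{ij}/b_{ij}$, evaluated at $\mu-e_i-e_j$. Then
$g_{ij}g_{ji}=1$ by Lemma~\ref{lemm:local}. For distinct $i,j,l\in\Sigma$ put
$\lbd=\mu-e_i-e_j-e_l$. The coefficient of $(l,j,i)$ in the braid relation
applied to $(i,j,l)$ gives
\begin{equation}\label{eq:br3}
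 b_{ij}(\lbd)\,b_{il}(\lbd+e_j)\,b_{jl}(\lbd)
 =b_{jl}(\lbd+e_i)\,b_{il}(\lbd)\,b_{ij}(\lbd+e_l),
\end{equation}
and likewise for $b'$. The three factors evaluated at $\lbd$ agree by
induction, so $g_{il}=g_{ij}g_{jl}$. Hence $g_{ij}=g_i/g_j$ for some
$g_i\in k^\times$. Multiplying each $u'_{\mu-e_i,i}$ by $g_i$ multiplies
$b'_{ij}$ by $g_j/g_i$, which achieves (a).

Suppose that $\lbd=\mu-\omega\in D_+$. The $T_r$ now have the same matrices in
$\cl M$ and $\cl M'$ on the paths from $\lbd$ to $\mu$. By \ref{F:hecke}, so
does $\eps\eps^*$. Its image on the span of these paths is the line through
$\eps_\lbd$, so the two coordinate vectors of $\eps_\lbd$ are proportional.
Multiplying all $u'_{\mu-e_i,i}$ by a common scalar achieves (b) and preserves
(a). This completes the induction.

Periodicity now holds automatically. Let $(\lbd,i)$ be an edge of $D_+$ and
write $u'_{\lbd,i}=s\,u'_{\lbd+\omega,i}$. By (b), the morphism
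\[
 (\eps\tensor\id_V\tensor\id)\,u'_{\lbd,i}
 =(\id_V^{\tensor n}\tensor u'_{\lbd,i})\,\eps_{\lbd+e_i}
\]
has the same coordinates, on the paths from $\lbd$ to $\lbd+e_i+\omega$, as its
counterpart in $\cl M$. Apply $(\id_V\tensor\eps)(\eps^*\tensor\id_V)$, which
is a polynomial in the $T_r$. By (a), the result
\[
 (\id_V\tensor\eps_\lbd)\,u'_{\lbd,i}
 =s\,(\id_V\tensor\eps_\lbd)\,u'_{\lbd+\omega,i}
\]
again has the same coordinates as its counterpart in $\cl M$. By (b) and the
periodicity of $u$, this forces $s=1$. Since $D=D_++\Z\omega$, the family $u'$
extends to a frame with the required property.
\end{proof}

\begin{thrm}\label{thrm:main}
For $\chi\in X^\circ(k)$, the category $\pintO{\chi}$ is a semisimple action of
$\orb$-type. Every semisimple action of $\orb$-type is equivalent to
$\pintO{\chi}$ for exactly one $\chi\in X^\circ(k)$.
\end{thrm}
\begin{proof}
The first claim is Proposition~\ref{prop:semisimple}. Let $\chi$ be the
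parameter of an action $\cl M$. By Proposition~\ref{prop:realization},
$\pintO{\chi}$ has the same parameter. Hence $\cl M\cong\pintO{\chi}$ by
Proposition~\ref{prop:rigidity} and Lemma~\ref{lemm:generate}. Uniqueness holds
because equivalent actions have the same parameter.
\end{proof}

\subsection{C*-structure}
Let $k=\C$ and $0<q<1$, with all $q^r$ positive, and give $\cl C$ the
C*-structure of $\rep_q^{\mathrm f}\SU(n)$. Then $T$ is self-adjoint. We take
$\eps$ isometric, so that $\eps^*$ is its adjoint. An \emph{action of
$\flag$-type} is a module C*-category over $\cl C$ with a labelling as in
Definition~\ref{defn:action}.

\begin{coro}\label{coro:main}
Every action of $\flag$-type is equivalent to $\pintO{\chi}$ for exactly one
$\chi\in X^{\quot}$. Conversely, for $\chi\in X^{\quot}$ the category
$\pintO{\chi}$ has a unitarization, unique up to unitary equivalence.
\end{coro}
\begin{proof}
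On a square, Lemma~\ref{lemm:local} and \eqref{eq:seminormal} give
\begin{equation}\label{eq:positive}
 b_{ij}b_{ji}=\frac{(z-q^2)(z-q^{-2})}{(z-1)^2},\qquad
 z=\chi_{ij}\,q^{2(\lbd+\rho,\,e_i-e_j)}.
\end{equation}
In an action of $\flag$-type, choose a frame of isometries. Then $[T]$ is
hermitian, so $\chi$ is real and $b_{ij}b_{ji}=|b_{ij}|^2>0$. If
$0<\chi_{ij}<\infty$ for some $i\not\sim j$, then $q^2<z<q^{-2}$ on some
square, contradicting \eqref{eq:positive}. So $\chi\in X^{\quot}$, and the
first claim follows from Theorem~\ref{thrm:main}.

For two actions of $\flag$-type with the same parameter, run the proof of
Proposition~\ref{prop:rigidity} with isometries $u$ and $u'$. We have
$|b'_{ij}|=|b_{ij}|$ by \eqref{eq:positive}, and the coordinate vectors of
$\eps_\lbd$ are unit vectors. So all rescalings can be taken of modulus one,
and the equivalence of Lemma~\ref{lemm:generate} is unitary.

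Finally let $\chi\in X^{\quot}$, and fix a frame of $\cl M=\pintO{\chi}$. Then
\eqref{eq:positive} is positive on every square. For $i\not\sim j$ this is
clear, and for $i\sim j$ it holds because $z\in q^{2\Z}$ and
$z\neq1,q^{\pm2}$. Let $\cl M^\dagger$ be the opposite category of $\cl M$ with
conjugated scalars, on which $f$ acts through $f^*$. In the dual frame the
matrix of $f$ is $[f^*]^*$, so $\cl M^\dagger$ has parameter
$\overline\chi=\chi$. Proposition~\ref{prop:rigidity} gives a periodic function
$g$ from edges to $\C^\times$ such that
\begin{equation}\label{eq:dagger}
 [f^*]^*\,g=g\,[f]
\end{equation}
for $f=T,\eps$. Here $g$ acts diagonally on paths, by the product $g(p)$ of its
values on the edges of $p$.

For $f=T$, equation \eqref{eq:dagger} says that exchanging two steps of a path
multiplies $g(p)$ by $|b_{ji}|^2/(b_{ij}b_{ji})>0$. Every path can be sorted by
such exchanges, so the phase of $g(p)$ depends only on the endpoints of $p$.
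For $f=\eps$, it gives $1=[\eps]^*g[\eps]$, so this phase is trivial on paths
from $\lbd$ to $\lbd+\omega$. Hence \eqref{eq:dagger} remains true for $T$ and
$\eps$ when $g$ is replaced by $|g|$. By Lemma~\ref{lemm:generate} it then
holds for all $f$ between tensor powers of $V$. After multiplying the frame by
$|g|^{-1/2}$ we have $[f^*]=[f]^*$ for all such $f$. Declaring the $u_p$ to be
isometries with orthogonal ranges, and passing to direct sums and summands, we
obtain a module C*-category equivalent to $\cl M$.
\end{proof}

\end{document}
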